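# Gaussian Radon partitions: real zeros, and log-concavity for any number of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R_{n,d}(k)$ be the probability that the convex hulls of $k$ and $n-k$ independent Gaussian points in $\mathbb R^d$ intersect. Chan, Kalai, Narayanan, Ter-Saakov and White proved that $R_{n,d}$ is log-concave when $n=d+2$, and conjectured the same for all $n\ge d+2$. We prove this conjecture with strict inequalities. This also proves White's conjecture that more balanced partitions are more likely to be Radon partitions. For $n=d+2$ we strengthen their ultra log-concavity theorem to real-rootedness.

## 1. Introduction

Let $d\ge1$ and $n\ge d+2$, and let $X_1,\dots,X_n$ be independent standard Gaussian vectors in $\mathbb R^d$. Put
$$R(k)=R_{n,d}(k)=\mathbb P\big[\operatorname{conv}\{X_1,\dots,X_k\}\cap\operatorname{conv}\{X_{k+1},\dots,X_n\}\ne\emptyset\big].$$
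Then $R(k)=R(n-k)$ and $R(0)=0$.

When $n=d+2$, the Radon partition is almost surely unique. Let $\mathcal S_n\subset[n]$ be one of its two parts, chosen uniformly. Write $p_k=\mathbb P[|\mathcal S_n|=k]$ and $q_k=p_k/\binom nk=\frac12R_{n,n-2}(k)$.

**Previous results.** Frick, Newman and Pegden [4] identified $(p_k)$ with the distribution in Youden's demon problem. Integral formulas for it are due to Kuchelmeister [7] and to Kabluchko and Panzo [5]. The main theorem of Chan, Kalai, Narayanan, Ter-Saakov and White [3, Theorem 1.1] is that $(p_k)$ is ultra log-concave:
$$q_k^2\ge q_{k-1}q_{k+1}.$$

For general $n$, Kuchelmeister [7] and White [10] expressed $R_{n,d}$ through conic intrinsic volumes. White observed that $R_{n,1}(k)=1-2/\binom nk$ for $0<k<n$. He conjectured that $R_{n,d}(k)$ is always strictly increasing for $k\le n/2$ [10, §3.2]. Conjecture 7.2 of [3] asserts both monotonicity and log-concavity for all $n\ge d+2$. To my knowledge, these were known only for $d=1$ and for $n=d+2$, from which the case $n=d+3$ follows easily.

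**New results.** We improve [3, Theorem 1.1] in two directions.

**Theorem A.** *For all $d\ge1$ and all $n\ge d+2$,*
$$R_{n,d}(k)^2>R_{n,d}(k-1)\,R_{n,d}(k+1)\qquad(1\le k\le n-1),$$
*and $R_{n,d}(1)<R_{n,d}(2)<\dots<R_{n,d}(\lfloor n/2\rfloor)$.*

**Theorem B.** *For $n\ge3$ let $P_n(z)=\sum_kp_kz^k$. The polynomial $P_n(z)/z$, of degree $n-2$, has $n-2$ distinct negative zeros. They strictly interlace the zeros of $P_{n+1}(z)/z$.*

**Corollary C.** *Let $n\ge 3$.*

1. *$|\mathcal S_n|-1$ is distributed as a sum of $n-2$ independent Bernoulli variables.*
2. *For $2\le k\le n-2$,*
$$q_k^2>\frac{k^2}{k^2-1}\cdot\frac{(n-k)^2}{(n-k)^2-1}\;q_{k-1}q_{k+1}.$$
3. *The random set $\mathcal S_n$ is strongly Rayleigh in the sense of [2]. That is, $\mathbb E\prod_{i\in\mathcal S_n}z_i\neq0$ whenever all $\operatorname{Im}z_i>0$.*

*Proof.* Part 1 is the factorization of $P_n/z$, and part 2 is Newton's inequality for this polynomial. The polynomial in part 3 is symmetric and multi-affine with diagonal $P_n$, so the Grace–Walsh–Szegő theorem applies. ∎

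Real-rootedness does not extend to the full range of Theorem A. For example,
$$\sum_k\binom5kR_{5,1}(k)z^k=z(1+z)(3z^2+5z+3).$$

**Method.** Theorem B follows from a Rolle–Sturm argument, of the kind classically used for splines and orthogonal polynomials. For Theorem A, we write $R$ as a sum of intrinsic volumes and compare everything with the first term of that sum. The ratio of each later term to the first is nondecreasing for $k\le n/2$ (§7, using Theorem B). The ratio of $R(k+1)-R(k)$ to the first term is decreasing (§9).

The second comparison rests on an exact formula for $R(k+1)-R(k)$. That formula was suggested by Schläfli's differential formula and its higher versions [8], but we prove it directly. The tools in §5 are standard in total positivity [6].

## 2. Generating functions

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Put
$$\bar\Phi=1-\Phi,\qquad \psi=2\Phi-1,\qquad c=\varphi(0),\qquad \varphi_\pm(x)=\varphi(x)\mathbf 1_{\{\pm x>0\}}.$$
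We write $[U]_k$ for the coefficient of $z^k$ in a polynomial $U$. We call $U$ *$N$-palindromic* if $[U]_k=[U]_{N-k}$ for all integers $k$. Integrals without limits are over $\mathbb R$.

For $a+b\ge1$ let $f_{a,b}=\varphi_+^{*a}*\varphi_-^{*b}$. As a convolution of log-concave functions, it is log-concave. It satisfies $f_{a,b}(-x)=f_{b,a}(x)$. It is positive on $(0,\infty)$ if $a\ge1$, on $(-\infty,0)$ if $b\ge1$, and at $0$ if $a,b\ge1$. It vanishes elsewhere. Define
$$g=\varphi_-+z\varphi_+,\qquad F_m(x)=g^{*m}(x)=\sum_k\binom mkf_{k,m-k}(x)z^k,$$
$$G(t)=\bar\Phi(t)+z\Phi(t),\qquad E_\ell^\mu=\int e^{-\mu t^2/2}G(t)^\ell\,dt .$$
All of these are polynomials in $z$.

For $m\ge2$, symmetry among the convolution factors gives
$$xF_m=m\,(xg)*F_{m-1}.\tag{2.1}$$
As distributions, $g'+xg=c(z-1)\delta_0$. Convolving with $F_{m-1}$ gives
$$F_m'+\frac xmF_m=c(z-1)F_{m-1}\qquad(m\ge2).\tag{2.2}$$
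For $m\ge2$, the function $F_m$ is Lipschitz, is $C^1$ away from $0$, and has Gaussian decay. This justifies the differentiations and integrations by parts below.

For $m\ge2$ define
$$P_m=\sqrt{2\pi m}\,F_m(0),\qquad V_m=n\binom{n-1}{m-1}F_m(0)\,E_{n-m}^m\quad(m\le n).$$
The polynomial $P_m$ is $m$-palindromic, with positive coefficients exactly in degrees $1,\dots,m-1$. Likewise $V_m$ is $n$-palindromic, with positive coefficients exactly in degrees $1,\dots,n-1$.

The next lemma is a generating-function form of the computations in [7, 10].

**Lemma 2.1.** *We have*
$$\sum_k\binom nkR(k)z^k=2\,(V_{d+2}+V_{d+4}+\cdots),\tag{2.3}$$
*where the sum runs over indices at most $n$.*

*Proof.* For $0<k<n$ let
$$C_{k,n-k}=\Big\{y\in\mathbb R^n:\ \sum y_i=0,\ \ y_i\ge0\ (i\le k),\ \ y_i\le0\ (i>k)\Big\}.$$
The two hulls meet exactly when this cone meets $\{y:\sum y_iX_i=0\}$ nontrivially. The latter is a uniformly random subspace of codimension $d$.

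The conic Crofton formula ([1]; [9, Theorem 4.3.5]) says that a polyhedral cone $C$ which is not a subspace meets such a subspace nontrivially with probability $2(v_{d+1}(C)+v_{d+3}(C)+\cdots)$. Here $v_j(C)$ is the sum, over $j$-dimensional faces, of the solid angle of the face times the solid angle of its normal cone. Each solid angle is the standard Gaussian measure of the cone in its linear span.

A face of dimension $m-1\ge1$ is determined by its support $I$, which consists of $a\ge1$ indices $\le k$ and $b=m-a\ge1$ indices $>k$. The face is a copy of $C_{a,b}$. Its solid angle is $\sqrt{2\pi m}\,f_{a,b}(0)$, as one sees by conditioning $m$ independent normal variables to have sum zero.

The normal cone consists of the vectors that equal a common value $t$ on $I$, are at most $t$ at the other indices $\le k$, and are at least $t$ at the other indices $>k$. For a standard Gaussian vector in its span, $t$ has variance $1/m$. So its solid angle is
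$$\sqrt{m/2\pi}\int e^{-mt^2/2}\,\Phi^{k-a}\,\bar\Phi^{\,n-k-b}\,dt.$$
Since $\binom nk\binom ka\binom{n-k}b=\binom nm\binom ma\binom{n-m}{k-a}$, we obtain
$$\sum_{k=1}^{n-1}\binom nkv_{m-1}(C_{k,n-k})z^k=m\binom nmF_m(0)E^m_{n-m}=V_m.\qquad∎$$

For $d=n-2$, the lemma gives $\sum_kp_kz^k=V_n=P_n$. So our two uses of the symbol $P_n$ agree.

## 3. Proof of Theorem B

**Lemma 3.1.** *Fix $z<0$. For each $m\ge1$, the function $F_m$ has exactly $m$ real zeros $\xi_{m,1}<\dots<\xi_{m,m}$. With $\xi_{m,0}=-\infty$ and $\xi_{m,m+1}=\infty$, its sign on $(\xi_{m,j},\xi_{m,j+1})$ is $(-1)^j$. Moreover, $\xi_{m,j}<\xi_{m-1,j}<\xi_{m,j+1}$ for $1\le j<m$.*

*Proof.* For $m=1$ take $\xi_{1,1}=0$. Let $m\ge2$, and assume the lemma for $m-1$. By (2.2),
$$\big(e^{x^2/2m}F_m\big)'=c(z-1)e^{x^2/2m}F_{m-1}.$$
So the continuous function $e^{x^2/2m}F_m$ is alternately strictly decreasing and strictly increasing on the $m$ intervals cut out by the zeros of $F_{m-1}$. It is decreasing on the first interval. Hence $F_m$ has at most one zero in the closure of each interval, and it does not change sign at their endpoints.

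We also have
$$\int e^{\omega x}F_m(x)\,dx=\big(e^{\omega^2/2}G(\omega)\big)^m.$$
Since $z<0$, the function $G$ has a real zero $\omega_0$. Differentiating at $\omega_0$ shows that $e^{\omega_0x}F_m(x)$ is orthogonal to every polynomial of degree less than $m$. Therefore $F_m$ changes sign at least $m$ times. Otherwise we could test against the polynomial with simple zeros at the sign changes and get a nonzero integral.

So $F_m$ changes sign exactly once inside each of the $m$ intervals, and it has no other zeros. It is positive to the left of its first zero. ∎

Let $Q_m=P_m/z$. It has degree $m-2$ and positive coefficients. Suppose that $m\ge3$, $z<0$ and $Q_m(z)=0$. Then $\xi_{m,j}=0$ for some $j$, and hence
$$\xi_{m+1,j}<0<\xi_{m+1,j+1},\qquad \xi_{m-1,j-1}<0<\xi_{m-1,j}.$$
Thus $F_{m+1}(0)$ and $F_{m-1}(0)$ have opposite signs. We have shown that
$$Q_{m-1}(z)\,Q_{m+1}(z)<0\quad\text{at every negative zero $z$ of }Q_m.\tag{3.1}$$

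We now prove by induction on $m\ge3$ that $Q_m$ has zeros $0>\zeta_1>\dots>\zeta_{m-2}$, and that $Q_{m-1}(\zeta_i)$ has sign $(-1)^{i-1}$. This is clear for $m=3$.

If it holds for $m$, then $Q_{m+1}(\zeta_i)$ has sign $(-1)^i$ by (3.1). Also $Q_{m+1}(0)>0$, and $Q_{m+1}$ has sign $(-1)^{m-1}$ near $-\infty$. So $Q_{m+1}$ has a zero in each of the $m-1$ intervals into which the $\zeta_i$ cut $(-\infty,0)$. On the $i$-th interval from the right, $Q_m$ has sign $(-1)^{i-1}$. This completes the induction and proves Theorem B. ∎

## 4. A formula for consecutive differences

For $0\le s\le1$ define the polynomials
$$A_j(s)=\int|x|\,\varphi(x)F_j(sx)\,dx,\qquad B_j(s)=-\int\operatorname{sgn}(x)\,\varphi(x)F_j(sx)\,dx .$$

**Proposition 4.1.** *Let $D(k)=R(k+1)-R(k)$. Then*
$$\sum_{k=0}^{n-1}\binom{n-1}kD(k)z^k=2c(n-1)\binom{n-2}d\,(1-z)\int_0^1A_d(s)\,E_{n-d-2}^{\,d+1+s^2}\,ds.\tag{4.1}$$

*Proof.* **Step 1: identities for $A_j$ and $B_j$.** For $j\ge2$ and $s>0$,
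$$(j+s^2)B_j'+sB_j=jc(1-z)A_{j-1},\tag{4.2}$$
$$(j+s^2)A_j=jc\big(2F_j(0)+s(1-z)B_{j-1}\big).\tag{4.3}$$
To prove (4.2), put $Y=\int x|x|\varphi(x)F_j(sx)\,dx$. Equation (2.2) gives $B_j'=\frac sjY+c(1-z)A_{j-1}$. Integration by parts, using $x\varphi=-\varphi'$, gives $Y=-B_j-sB_j'$. Together these give (4.2).

To prove (4.3), integrate by parts on each half-line to get
$$A_j=2cF_j(0)+s\int\operatorname{sgn}(x)\varphi(x)F_j'(sx)\,dx,$$
and substitute (2.2).

**Step 2: identities for $E$.** Below, a term whose numerical coefficient vanishes is read as zero. Since $G'=(z-1)\varphi$, integration by parts gives
$$\int te^{-\mu t^2/2}G^j\,dt=\frac{jc(z-1)}\mu E_{j-1}^{\mu+1}.\tag{4.4}$$
A further integration by parts, followed by (4.4), gives
$$\partial_\mu\big(\sqrt\mu\,E_\ell^\mu\big)=\frac1{2\sqrt\mu}\int\big(te^{-\mu t^2/2}\big)'G^\ell\,dt=-\frac{\ell(\ell-1)c^2(1-z)^2}{2\sqrt\mu\,(\mu+1)}E_{\ell-2}^{\mu+2}.\tag{4.5}$$

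**Step 3: telescoping.** Let $\mathcal D_NU=(1+z)\,\partial_zU-NU$. Then
$$\mathcal D_{M+N}(UV)=(\mathcal D_MU)V+U\,\mathcal D_NV,\qquad \mathcal D_1(az+b)=a-b.$$
Applying $\mathcal D_n$ to the left side of (2.3) gives $n$ times the left side of (4.1).

Fix $3\le m\le n$, and put $\ell=n-m$ and $\mu=m-1+s^2$. By (4.2) and (4.5),
$$\frac d{ds}\Big(\sqrt\mu\,B_{m-1}\cdot\sqrt\mu\,E_\ell^\mu\Big)=(m-1)c(1-z)A_{m-2}E_\ell^\mu-\ell(\ell-1)c^2(1-z)^2\frac{sB_{m-1}}{m+s^2}E_{\ell-2}^{\mu+2}.\tag{4.6}$$
We have $B_{m-1}(0)=0$ and
$$\mathcal D_mF_m(0)=m\big((\varphi_+-\varphi_-)*F_{m-1}\big)(0)=mB_{m-1}(1).$$
So the integral of (4.6) over $[0,1]$ equals $(\mathcal D_mF_m(0))\,E_\ell^m$.

Next, $\psi(t)=2ct\int_0^1e^{-s^2t^2/2}ds$. Hence (4.4) gives
$$\mathcal D_\ell E_\ell^m=\ell\int e^{-mt^2/2}\psi\,G^{\ell-1}dt=-\ell(\ell-1)c^2(1-z)\int_0^1\frac{2}{m+s^2}E_{\ell-2}^{\mu+2}\,ds.$$
Multiply this by $F_m(0)$, add the integral of (4.6), and use (4.3) with $j=m$. The result is
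$$\mathcal D_n\big(F_m(0)E_\ell^m\big)=c(1-z)\int_0^1\Big((m-1)A_{m-2}E_\ell^\mu-\frac{\ell(\ell-1)}mA_mE_{\ell-2}^{\mu+2}\Big)ds.$$
The binomial factors satisfy
$$(m-1)\binom{n-1}{m-1}=(n-1)\binom{n-2}{m-2},\qquad\frac{\ell(\ell-1)}m\binom{n-1}{m-1}=(n-1)\binom{n-2}m.$$
Let $J_j$ be the right side of (4.1) with $d$ replaced by $j$, and put $J_j=0$ for $j>n-2$. We have shown that $2\mathcal D_nV_m=n(J_{m-2}-J_m)$. Summing over $m=d+2,d+4,\dots$ proves (4.1). ∎

## 5. Two orders on polynomials

In this section $U,V,K,Q$ have nonnegative coefficients. Consider the inequality
$$[U]_i[V]_j\ge[U]_j[V]_i.\tag{5.1}$$

- Write $U\le_{\rm lr}V$ if (5.1) holds for all $i<j$.
- Write $U\preceq V$ if $U$ and $V$ are both $N$-palindromic and (5.1) holds for all $i<j\le N/2$.

Each relation implies that $[V]_k/[U]_k$ is nondecreasing, where defined, on the relevant range. Each is preserved by positive linear combinations in one argument when the other is fixed.

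Call $K$ *log-concave* if its coefficient sequence is log-concave and has no internal zeros. Call it *strictly log-concave* if in addition $[K]_k^2>[K]_{k-1}[K]_{k+1}$ whenever $[K]_k>0$.

**Lemma 5.1.** *If $U\le_{\rm lr}V$ and $K$ is log-concave, then $KU\le_{\rm lr}KV$. A product of two strictly log-concave polynomials is strictly log-concave.*

*Proof.* For $i<j$, the Cauchy–Binet formula expresses $[KU]_i[KV]_j-[KU]_j[KV]_i$ as
$$\sum_{a<b}\big([U]_a[V]_b-[U]_b[V]_a\big)\big([K]_{i-a}[K]_{j-b}-[K]_{i-b}[K]_{j-a}\big).$$
Every factor is nonnegative. For the second assertion take $V=zU$ and $j=i+1$. Any term with $b=a+1$ and $[U]_a[K]_{i-a}>0$ is then positive. ∎

**Lemma 5.2.** *If $U\preceq V$, and $Q$ is palindromic with only real zeros, then $QU\preceq QV$.*

*Proof.* Inequality (5.1) fails for a pair $i<j$ exactly when some $\tau>0$ satisfies $[V-\tau U]_i>0>[V-\tau U]_j$. By palindromic symmetry, $U\preceq V$ is therefore equivalent to the following condition: for no $\tau>0$ do the coefficients of $V-\tau U$ contain a subsequence with signs $+,-,+$.

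Multiplication by $z+r$ with $r\ge0$ cannot create such a subsequence. Indeed, if $[(z+r)W]_i\neq0$, then $[W]_{i-1}$ or $[W]_i$ has the same sign. So a pattern $+,-,+$ in $(z+r)W$ yields one in $W$. Finally, $Q$ is a positive multiple of a product of such factors. ∎

## 6. The polynomials $E_\ell^\mu$

Fix $\mu>1$ and $\ell\ge0$. Put
$$E=E_\ell^\mu,\qquad L=\ell+1,\qquad \lambda=\log(\Phi/\bar\Phi),\qquad e(a,b)=\int e^{-\mu t^2/2}\Phi^a\bar\Phi^b\,dt.$$
The polynomial $E$ is $\ell$-palindromic, with $[E]_k=\binom\ell ke(k,\ell-k)>0$ for $0\le k\le\ell$. The function $\lambda$ is odd and increasing.

We use the following averaging principle.

**(M)** *Let $h$ be monotone on $(0,\infty)$, and let $w$ be a positive weight for which the integrals converge. The mean of $h$ under the weight $w\cosh(\theta\lambda)$, $\theta\ge0$, is monotone in $\theta$ in the same direction as $h$. The same holds for $w\sinh(\theta\lambda)$, $\theta>0$.*

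Indeed, for $\theta'>\theta$ the ratio of the two weights is increasing, because $u\tanh u$ and $u\coth u$ increase for $u>0$. So (M) follows from Chebyshev's covariance inequality.

**Lemma 6.1.** *There are positive numbers $\alpha_k$ for $1\le k<L/2$, nonincreasing in $k$, such that with $j=L-k$,*
$$\frac{e(k,j-1)}{e(k-1,j)}=\frac{k+\alpha_k}{j+\alpha_k}.$$

*Proof.* Put
$$\theta=L/2-k,\qquad w=2\psi\,(\Phi\bar\Phi)^{L/2-1}e^{-\mu t^2/2},\qquad\chi=\frac{t\,\Phi\bar\Phi}{\varphi\,\psi}.$$
Pairing $t$ with $-t$ gives
$$e(k-1,j)-e(k,j-1)=\int_0^\infty w\sinh(\theta\lambda)\,dt.$$
The derivative of $\Phi^k\bar\Phi^je^{-(\mu-1)t^2/2}$ has integral zero. With the same pairing, this gives
$$j\,e(k,j-1)-k\,e(k-1,j)=(\mu-1)\int_0^\infty\chi\,w\sinh(\theta\lambda)\,dt.$$
Let $\alpha_k$ be the second quantity divided by the first. It is positive and satisfies the required identity. By (M), it remains to show that $\chi$ increases on $(0,\infty)$.

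We use the classical identity
$$\Phi(t)\bar\Phi(t)=\frac1\pi\int_0^1\frac{e^{-(1+y^2)t^2/2}}{1+y^2}\,dy.$$
Both sides equal $1/4$ at $t=0$ and have derivative $-\varphi\psi$. It follows that $1/\chi=-(\Phi\bar\Phi)'/(t\Phi\bar\Phi)$ is the mean of $1+y^2$ on $[0,1]$ under the weight $e^{-y^2t^2/2}/(1+y^2)$. The derivative of this mean is $-t\operatorname{Var}(y^2)<0$. ∎

**Lemma 6.2.**

- (a) *$E$ is strictly log-concave.*
- (b) *If $\ell\ge1$, then $\dfrac{[E]_k-[E]_{k-1}}{(\ell-k)[E]_k}$ is positive and nonincreasing for $0\le k\le\ell/2$.*
- (c) *If $\mu'\ge\mu$, then $E_\ell^\mu\preceq E_\ell^{\mu'}$.*
- (d) *If $\ell\ge1$, then $E_\ell^\mu\preceq(1+z)E_{\ell-1}^{\mu+1}$.*
- (e) *If $\ell\ge1$, then $(1+z)E_\ell^\mu\preceq zE_{\ell-1}^{\mu+1}$.*

*Proof.* **(a) and (b).** Put $\beta_0=1$ and $\beta_k=\alpha_k/(k+\alpha_k)$. This sequence is positive and decreasing. Lemma 6.1 gives
$$1-\frac{[E]_{k-1}}{[E]_k}=\frac{L-2k}{L-k}\,\beta_k\qquad(0\le k<L/2).$$
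So $[E]_{k-1}/[E]_k$ is less than $1$ and strictly increasing on this range. For $1\le k\le\ell$, replacing $k$ by $L-k$ inverts the ratio. This proves (a).

For (b), it suffices that $(L-2k)/\big((L-k)(\ell-k)\big)$ is nonincreasing. With $a=\ell-2k$ and $b=\ell-k$, the comparison of $k+1$ with $k$ reads $(a-1)(b+1)\le(a+1)(b-1)$. This holds because $a\le b$.

**(c) and (d).** Let $h$ be even and nonincreasing on $(0,\infty)$. The ratio
$$\Big[\int h\,e^{-\mu t^2/2}G^\ell\,dt\Big]_k\Big/[E]_k$$
is the mean of $h$ under the weight $e^{-\mu t^2/2}(\Phi\bar\Phi)^{\ell/2}\cosh((\ell/2-k)\lambda)$. By (M), it is nondecreasing for $k\le\ell/2$. Taking $h=e^{-(\mu'-\mu)t^2/2}$ proves (c).

For (d), use $1+z=2G-(z-1)\psi$ and integrate by parts:
$$c(1+z)E_{\ell-1}^{\mu+1}=\int e^{-\mu t^2/2}\Big(2\varphi G^\ell-\frac\psi\ell(G^\ell)'\Big)dt=\int\Big(2\varphi+\frac{2\varphi-\mu t\psi}\ell\Big)e^{-\mu t^2/2}G^\ell\,dt.$$
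The last bracket is even and decreasing on $(0,\infty)$, so it can serve as $h$.

**(e).** Let $1\le k\le L/2$ and $j=L-k$. Since $e(k-1,j-1)=e(k,j-1)+e(k-1,j)$,
$$\frac{[(1+z)E_\ell^\mu]_k}{\ell\,[zE_{\ell-1}^\mu]_k}=\frac{e(k,j-1)/k+e(k-1,j)/j}{e(k,j-1)+e(k-1,j)}.$$
This equals $2/L$ if $k=L/2$. For $k<L/2$, Lemma 6.1 shows that it equals
$$\frac2L+\frac{\alpha_k}{L+2\alpha_k}\Big(\frac1k+\frac1j-\frac4L\Big).$$
Both factors of the last term are positive and nonincreasing in $k$. Combining this with (c) for $\ell-1$, we see that $[zE_{\ell-1}^{\mu+1}]_k/[(1+z)E_\ell^\mu]_k$ is nondecreasing for $1\le k\le L/2$. This ratio vanishes at $k=0$, which completes the proof. ∎

## 7. Comparing consecutive intrinsic volumes

**Proposition 7.1.** *For $3\le m<n$ we have $V_m\preceq V_{m+1}$.*

*Proof.* Let $\ell=n-m\ge1$. We must show that $P_mE_\ell^m\preceq P_{m+1}E_{\ell-1}^{m+1}$.

Let $-r_1,\dots,-r_{m-1}$ be the negative zeros of $P_{m+1}$. By the interlacing in Theorem B, there are $\gamma_i>0$ with
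$$\frac{P_m}{P_{m+1}}=\sum_i\frac{\gamma_i}{z+r_i}.$$
Replacing $z$ by $1/z$ and using palindromic symmetry shows that this function also equals $\sum_i\gamma_i/(1+r_iz)$. Averaging the two expansions expresses $P_m$ as a positive combination of the $m$-palindromic polynomials
$$H_r=\frac{(1+z)P_{m+1}}{(z+r)(1+rz)},\qquad r\in\{r_1,\dots,r_{m-1}\}.$$
It therefore suffices to show that $H_rE_\ell^m\preceq P_{m+1}E_{\ell-1}^{m+1}$ for each such $r$.

If $r=1$, multiply Lemma 6.2(d) by $P_{m+1}/(1+z)$, using Lemma 5.2.

Suppose $r\ne1$. Lemma 6.2(d), multiplied by $1+z$, and Lemma 6.2(e) together give
$$(1+z)E_\ell^m\preceq\big(r(1+z)^2+(1-r)^2z\big)E_{\ell-1}^{m+1}=(z+r)(1+rz)E_{\ell-1}^{m+1}.$$
Both $-r$ and $-1/r$ are zeros of $P_{m+1}$. So $P_{m+1}/\big((z+r)(1+rz)\big)$ is a real-rooted palindromic polynomial with nonnegative coefficients. Multiplying by it, using Lemma 5.2, finishes the proof. ∎

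## 8. The polynomials $A_d(s)$

Fix $d\ge1$ and $0<s\le1$. Put
$$m=d+2,\qquad A=A_d(s),\qquad P=P_m,\qquad P^\flat=\sum_k(m-k)[P]_kz^k.$$
The polynomial $A$ is $d$-palindromic, with positive coefficients in degrees $0,\dots,d$.

**Lemma 8.1.** *$A$ is strictly log-concave, $A\le_{\rm lr}P$, and $A\le_{\rm lr}P^\flat$.*

*Proof.* Write $f_k=f_{k,d-k}$. For $1\le k\le d$ and $x<x'$, we claim that
$$\Delta_k(x,x'):=f_{k-1}(x)f_k(x')-f_k(x)f_{k-1}(x')\ge0.$$
This is immediate for $d=1$. For $d\ge2$, let $\eta=f_{k-1,d-k}$. Then
$$\Delta_k(x,x')=\iint_{y<0<y'}\varphi(y)\varphi(y')\big(\eta(x-y)\eta(x'-y')-\eta(x-y')\eta(x'-y)\big)\,dy\,dy',$$
and the integrand is nonnegative because $\eta$ is log-concave.

We also need a strict version. The function $2^df_k$ is the density of
$$\Sigma_k=|Y_1|+\dots+|Y_k|-|Y_{k+1}|-\dots-|Y_d|,$$
where the $Y_i$ are independent standard normal variables. Hence
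$$\iint_{x<0<x'}\Delta_k=4^{-d}\big(\mathbb P[\Sigma_k>0]-\mathbb P[\Sigma_{k-1}>0]\big)>0.\tag{8.1}$$

For a nonnegative weight $u$ put $I_k(u)=\int uf_k$. Call a pair of weights $(u,v)$ *ordered* if $u(x)v(x')\ge u(x')v(x)$ for all $x<x'$. For an ordered pair,
$$I_{k-1}(u)I_k(v)-I_k(u)I_{k-1}(v)=\iint_{x<x'}\big(u(x)v(x')-u(x')v(x)\big)\Delta_k(x,x')\ge0.\tag{8.2}$$

Let $w(x)=|x|\varphi(x/s)$, so that $[A]_k=s^{-2}\binom dkI_k(w)$. Let $w_\pm(x)=|x|\varphi_\pm(x)$. Since $s\le1$, the ratio $\varphi(x/s)/\varphi(x)$ is nonincreasing in $|x|$. So the pairs $(w_-,w)$ and $(w,w_+)$ are ordered. For the first pair, (8.2) is strict by (8.1).

Put $T=\int w_-F_d\,dx$. Its coefficients are positive in degrees $0,\dots,d-1$. Identity (2.1) for $F_{d+1}$ at $x=0$ says that $\int y\,g(y)F_d(-y)\,dy=0$. Equivalently,
$$\int w_+F_d\,dx=zT.$$
Apply (8.2) to $(w_-,w)$ with index $k$, and to $(w,w_+)$ with index $k+1$. For $1\le k\le d-1$ this gives
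$$\frac{[A]_k}{[A]_{k-1}}>\frac{[T]_k}{[T]_{k-1}}\ge\frac{[A]_{k+1}}{[A]_k}.$$
So $A$ is strictly log-concave.

Finally, let $h=\varphi_+*\varphi_+$. It vanishes for $x\le0$. For $x>0$,
$$\frac{h(x)}{w(x)}=c\int_0^1\exp\Big(\frac{x^2}2\big(s^{-2}-y^2-(1-y)^2\big)\Big)dy,$$
which is increasing. So $(w,h)$ is ordered. Since $I_k(h)=f_{k,m-k}(0)$, inequality (8.2) shows that
$$\binom dkf_{k,m-k}(0)\big/[A]_k$$
is nondecreasing for $0\le k\le d$.

The coefficients of $P$ and $P^\flat$ are proportional to $\binom{d+2}kf_{k,m-k}(0)$ and $\binom{d+1}kf_{k,m-k}(0)$, respectively. The ratios $\binom{d+2}k/\binom dk$ and $\binom{d+1}k/\binom dk$ increase with $k$, and $[A]_k=0$ for $k>d$. Both order relations follow. ∎

## 9. Proof of Theorem A

Let $m=d+2$, $\ell=n-m$, and $\mathcal I=\{k\in\mathbb Z:1\le k\le(n-2)/2\}$. For $0<s\le1$, keep the notation $A,P,P^\flat$ of §8, and put
$$E=E_\ell^{\,m-1+s^2},\qquad E^\flat=\sum_k(\ell-k)[E]_kz^k,\qquad U=(1-z)AE.$$
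Thus the right side of (4.1) is a positive multiple of $\int_0^1U\,ds$.

**Claim.** *On $\mathcal I$, the ratio $[U]_k\big/\big((n-k)[PE]_k\big)$ is positive and strictly decreasing.*

By Lemmas 5.1, 6.2(a) and 8.1, the polynomial $AE$ is strictly log-concave. It is also $(n-2)$-palindromic with positive coefficients. So on $\mathcal I$ the ratio $[AE]_{k-1}/[AE]_k$ is less than $1$ and strictly increasing. Hence $[U]_k>0$, and $[AE]_k/[U]_k$ is strictly increasing on $\mathcal I$.

Since $n=m+\ell$,
$$(n-k)[PE]_k=[P^\flat E]_k+[PE^\flat]_k.\tag{9.1}$$
We divide each term on the right by $[U]_k$.

For the first term,
$$\frac{[P^\flat E]_k}{[U]_k}=\frac{[P^\flat E]_k}{[AE]_k}\cdot\frac{[AE]_k}{[U]_k}.$$
The first factor is positive, and it is nondecreasing by Lemmas 8.1 and 5.1. So the product is strictly increasing on $\mathcal I$.

The second term vanishes if $\ell=0$, so suppose $\ell\ge1$. Write $(1-z)E=W^+-W^-$, where $W^+$ consists of the terms of degree at most $\ell/2$. By Lemma 6.2(a), these terms are positive and $W^-$ has nonnegative coefficients. The relation $W^+\le_{\rm lr}W^-$ is immediate from their supports, and $W^+\le_{\rm lr}E^\flat$ follows from Lemma 6.2(b). Also $E^\flat$ is log-concave, since its coefficient sequence is a termwise product of log-concave sequences. Now
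$$\frac{[PE^\flat]_k}{[U]_k}=\frac{[PE^\flat]_k}{[AE^\flat]_k}\cdot\frac{[AE^\flat]_k}{[AW^+]_k}\cdot\Big(1-\frac{[AW^-]_k}{[AW^+]_k}\Big)^{-1}.$$
All denominators are positive on $\mathcal I$, because $k\le(d+\ell)/2\le d+\lfloor\ell/2\rfloor$ and $[U]_k>0$. Each of the three factors is nondecreasing by Lemma 5.1, applied in turn to $A\le_{\rm lr}P$, to $W^+\le_{\rm lr}E^\flat$, and to $W^+\le_{\rm lr}W^-$. With (9.1), this proves the claim.

By Lemma 6.2(c), Theorem B and Lemma 5.2, we have $PE\preceq PE_\ell^m$. The polynomial $PE_\ell^m$ is a positive multiple of $V_m$, so $[PE]_k/[V_m]_k$ is nonincreasing on $\mathcal I$. With the claim, this shows that
$$\frac{[U]_k}{(n-k)[V_m]_k}$$
is positive and strictly decreasing on $\mathcal I$ for every $s\in(0,1]$. Integrate over $s$, and use Proposition 4.1 together with $\binom{n-1}k=\frac{n-k}n\binom nk$. We find that
$$\frac{\binom nkD(k)}{[V_m]_k}\quad\text{is positive and strictly decreasing on }\mathcal I.\tag{9.2}$$
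On the other hand, Lemma 2.1 and Proposition 7.1 show that
$$\frac{\binom nkR(k)}{[V_m]_k}=2\sum_{0\le i\le\ell/2}\frac{[V_{m+2i}]_k}{[V_m]_k}\quad\text{is positive and nondecreasing on }\mathcal I.\tag{9.3}$$

By (2.3), $R(k)>0$ for $1\le k\le n-1$. Put $\rho_k=R(k+1)/R(k)=1+D(k)/R(k)$ for $1\le k\le n-2$. Dividing (9.2) by (9.3) shows that $\rho_k$ exceeds $1$ and is strictly decreasing for $k<(n-1)/2$. In particular,
$$R(1)<R(2)<\dots<R(\lfloor n/2\rfloor).$$

The symmetry $R(k)=R(n-k)$ gives $\rho_{n-1-k}=1/\rho_k$. So $\rho_k$ is strictly decreasing on the whole range $1\le k\le n-2$. This is the inequality $R(k)^2>R(k-1)R(k+1)$ for $2\le k\le n-2$. For $k=1$ and $k=n-1$ the inequality holds because $R(0)=R(n)=0$. ∎
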